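\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\epsilon}

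\title{The Hausdorff integrations of elliptic tangent bundles and\\ elliptic Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We classify the Hausdorff integrations of the elliptic tangent bundle of any normal crossing elliptic divisor, and the global Hausdorff symplectic groupoids of any elliptic Poisson structure on it. They correspond to the normal subgroups of the fundamental group of the complement that avoid an explicit set of peripheral loops. The resulting existence criterion corrects that of Wensink, whose condition we show to be sufficient but not necessary.
\end{abstract}
\vskip12pt
\noindent
MSC classification 2020: 22A22, 53D17.\\
Subject classification: Lie groupoids.

\tableofcontents

\section{Introduction}
An elliptic divisor $D$ in a manifold $M$ is a real counterpart of a complex hypersurface. It determines a Lie algebroid $\A_{|D|}$, the \emph{elliptic tangent bundle}, and a symplectic form on $\A_{|D|}$ determines an \emph{elliptic Poisson structure}. Both notions come from stable generalised complex geometry \cite{CG18,CKW22}. The anchors of $\A_{|D|}$ and of the cotangent Lie algebroid are invertible over $M^\circ:=M\setminus D$, so both algebroids are integrable \cite{Deb01,CF03}.

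The general integrability theorems do not say whether the groupoid can be chosen Hausdorff. Del Hoyo and L\'opez Garcia proved Hausdorff versions of Lie's first two theorems and left this existence problem open \cite{dHL}. In real codimension one, Gualtieri and Li classified the integrations of log tangent bundles and of proper log symplectic manifolds \cite{GL14}. For smooth complex divisors, the Hausdorff property of the $s$-simply connected groupoid is discussed in \cite{GLP18,Bis}, and symplectic groupoids of log-canonical structures are constructed in \cite{LR}.

The closest work is that of Wensink \cite{Wen25}, who constructs the holonomy groupoid of $\A_{|D|}$ for normal crossing $D$. Call a loop in a stratum of $D$ \emph{twisted} if transport around it permutes the local branches of $D$ or changes their coorientations. According to \cite[Theorem 6.12]{Wen25}, a Hausdorff integration exists if and only if no twisted loop is contractible in $M$. For smooth $D$, \cite[Theorem 5.5]{Wen25} states a homological version. For elliptic Poisson structures, two local models with smooth divisor are integrated there, and the global problem is left open.

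In this paper we classify the Hausdorff integrations of both algebroids, with no assumption of compactness, smoothness of $D$, or vanishing of residues. To each algebroid we attach a set $\T\subseteq\pi_1(M^\circ)$. For $\A_{|D|}$ it consists of all push-offs of twisted loops. For a Poisson structure it consists of those push-offs that lie in a leaf of a certain foliation of the normal bundle. Our main result, Theorem \ref{main}, is that
\begin{quote}
\emph{the $s$-connected Hausdorff integrations correspond bijectively to the normal subgroups of $\pi_1(M^\circ)$ that are disjoint from $\T$.}
\end{quote}
In particular, one exists if and only if $1\notin\T$. We also determine their source fibres, and decide when the $s$-simply connected integration is Hausdorff.

Thus what matters is contractibility in $M\setminus D$, rather than in $M$. Examples \ref{link} and \ref{spun} give non-coorientable surfaces in $S^4$ whose elliptic tangent bundles have Hausdorff integrations, so the ``only if'' parts of the two theorems quoted above are false as stated. On the Poisson side, Theorem \ref{poisson} answers the global question of \cite[Chapter 8]{Wen25}, and does so for normal crossings as well.

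\medskip
\noindent The paper is arranged as follows.

In Chapter \ref{prel}, we put the two algebroids in a common local form and define $\T$.

In Chapter \ref{limits}, we build charts on the $s$-simply connected groupoid and determine which arrows over $D$ are limits of loops in $M^\circ$. This is the main step.

In Chapter \ref{class}, we deduce the classification, using the description of integrations by their kernels from \cite{GL14,dHL}.

In Chapter \ref{tangent}, we specialise to $\A_{|D|}$, give the counterexamples, and classify the non-Hausdorff integrations too.

In Chapter \ref{symp}, we specialise to elliptic Poisson structures.

\section{Preliminaries on elliptic Lie algebroids}\label{prel}
Throughout, $M$ is a connected manifold and $D$ is a normal crossing elliptic divisor. This means that each $o\in M$ is the centre of a chart $U\subseteq\R^m\times\CC^k$, with coordinates $(x,z)$, in which the elliptic ideal is generated by $\prod_j|z_j|^2$. We take $U$ to be a product of balls. The connected components of the sets on which $k$ is constant are the \emph{strata}. Removing $D$ from a connected open set leaves a connected dense subset.

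\subsection{Local forms}
The sections of $\A:=\A_{|D|}$ are the vector fields that preserve the ideal. With $z_j=r_je^{i\theta_j}$, a local frame is $\partial_{x_i},r_j\partial_{r_j},\partial_{\theta_j}$. These fields generate the action of the additive group $E:=\R^m\times\CC^k$ given by
$$(y,w)\cdot(x,z)=(x+y,e^wz),$$
where products and exponentials in $\CC^k$ are componentwise. We therefore identify $\A|_U=U\times E$. The kernel of the anchor at $o$ is $\kk:=0\times\CC^k$, and the stabiliser of any point off $D$ is $\Lambda:=0\times(2\pi i\Z)^k$. The group $W_k:=(\Z/2)^k\rtimes\Sigma_k$ acts on $\R^m\times\CC^k$ by conjugating and permuting the complex coordinates.

The next three lemmas are variants of known facts, compare \cite{CG18,CKW22,Wit}. We prove them in the generality that we need.

\begin{lemma}\label{poincare}
A closed $\A$-form $\eta$ of positive degree on $U$ with $\eta(o)=0$ has a primitive $\xi$ with $\xi(o)=0$.
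\end{lemma}
\begin{proof}
Let $h_\eps$ be multiplication by $\eps$, and let $\mathcal E\in\Gamma(\A|_U)$ be the Euler field. Pullback by $h_\eps$ fixes $d\log r_j$ and $d\theta_j$, and multiplies $dx_i$ by $\eps$. So $h_\eps^*\eta$ and $h_\eps^*i_{\mathcal E}\eta$ extend smoothly to $\eps=0$, where they vanish. Take $\xi=\int_0^1\eps^{-1}h_\eps^*i_{\mathcal E}\eta\,d\eps$.
\end{proof}

\begin{lemma}\label{germ}
A germ of diffeomorphism $\phi$ that fixes $o$ and preserves the elliptic ideal has the form
$$\phi(p)=F(p)\cdot\tau p,$$
with $\tau\in W_k$ and $F$ a smooth $E$-valued germ satisfying $F(o)\in\kk$. Here $\tau$ is unique, and $F$ is unique up to a constant in $\Lambda$.
\end{lemma}
\begin{proof}
The complex $\A$-form $\phi^*d\log z_j$ is closed. By Lemma \ref{poincare} it equals
$$\sum_i(a_i\,d\log z_i+b_i\,d\log\bar z_i)+df,$$
with $a_i,b_i$ constant and $f$ smooth. So $u:=e^{-f}(z_j\circ\phi)$ is independent of $x$, and satisfies $z_i\partial_{z_i}u=a_iu$ and $\bar z_i\partial_{\bar z_i}u=b_iu$. Its linear part at $o$ is nonzero and satisfies the same equations. It is therefore a multiple of a single function $z'$ among the $z_i,\bar z_i$. Hence $d\log u=d\log z'$, and $u$ is a constant multiple of $z'$. Since $d\phi$ is invertible, different $j$ give different indices $i$. This proves existence. Finally, $d\phi(o)$ determines $\tau$, and $\phi$ then determines $F$ modulo $\Lambda$ off $D$.
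\end{proof}

An \emph{elliptic symplectic form} is a closed nondegenerate $\omega\in\Omega^2(\A)$. Its \emph{elliptic Poisson structure} is given by $\pi^\sharp=\rho\circ(\omega^\flat)^{-1}\circ\rho^*$, where $\rho$ is the anchor of $\A$.

\begin{lemma}\label{darboux}
The chart at $o$ can be chosen so that $\omega$ is a constant form on $E$.
\end{lemma}
\begin{proof}
Let $\omega_0$ be the constant form $\omega(o)$, and write $\omega-\omega_0=d\xi$ with $\xi(o)=0$. Near $o$, the forms $\omega_\eps=\omega_0+\eps\,d\xi$ are nondegenerate for $0\leq\eps\leq1$. Define sections $X_\eps$ of $\A$ by $i_{X_\eps}\omega_\eps=-\xi$. They vanish at $o$, so their flow exists near $o$ up to time one. It preserves the ideal and pulls $\omega$ back to $\omega_0$.
\end{proof}

From now on, $\B$ is one of the following two algebroids. Each comes with a morphism $\lambda:\B\to\A$ and, in each chart, a real linear surjection $\mu:E\to Q$.
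\begin{enumerate}
\item \emph{The tangent case.} Here $\B=\A$, $\lambda=\id$ and $Q=0$.
\item \emph{The Poisson case.} Here $\B=T^*M$ is the cotangent algebroid of an elliptic Poisson structure, and $\lambda=(\omega^\flat)^{-1}\circ\rho^*$. We only use charts as in Lemma \ref{darboux}. We put $Q=\CC^k$ and $\mu_j(X)=\omega(X,\zeta_j)$, where $\zeta_j:=z_j\partial_{z_j}\in E\otimes_\R\CC$.
\end{enumerate}
A real $\A$-one-form is a smooth one-form exactly when its value on each $\zeta_j$ is divisible by $z_j$. So in both cases $\lambda$ identifies the sections of $\B|_U$ with the maps $X:U\to E$ such that $\mu(X)=zb$ for a smooth $b:U\to Q$. Put $E_0:=\ker\mu$ and choose a real linear right inverse $\kappa$ of $\mu$. We obtain a trivialisation
\begin{equation}\label{frame}
\B|_U=U\times E_0\times Q,\qquad \lambda_p(a,b)=a+\kappa\big(z(p)b\big).
\end{equation}
The map $\lambda_p$ is bijective for $p\in M^\circ$.

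\subsection{Peripheral loops}
Let $\hat M\to M$ be the real oriented blow-up, in which each $z_j$ is replaced by $(r_j,\theta_j)\in[0,\infty)\times S^1$; for its use in elliptic geometry, see \cite{KL}. By Lemma \ref{germ}, $\hat M$ is a well-defined manifold with corners. Its interior is $M^\circ$, so $\pi_1(\hat M)=\pi_1(M^\circ)$. The map $\hat M\to M$ is proper, and sections of $\A$ lift to smooth vector fields tangent to all faces.

For a stratum $S\subseteq D$, let $\hat S\subseteq\hat M$ be its preimage. Let $\nu^\circ S$ be the set of normal vectors to $S$ whose components $z_j$ are all nonzero. Forgetting the moduli $|z_j|$ gives a homotopy equivalence $\nu^\circ S\to\hat S$, written $v\mapsto\hat v$.

As in \cite[Chapter 6]{Wen25}, the orderings and coorientations of the branches of $D$ form a principal $W_k$-bundle over $S$. A loop in $S$, $\hat S$ or $\nu^\circ S$ is \emph{twisted} if this bundle has nontrivial monodromy along it. For smooth $D$, this just means that the loop reverses the coorientation.

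Linearising sections of $\A$ along $S$ gives isomorphisms $\A_o\cong T_v\nu^\circ S$ for $v\in\nu^\circ_oS$. The subspaces $\lambda(\B_o)$ then form a distribution on $\nu^\circ S$. In a chart it is spanned by the commuting fields in $E_0$, so it is integrable.

\begin{definition}[Characteristic leaves and the obstruction set]\label{T}
The leaves $L\subseteq\nu^\circ S$ of this distribution are the \emph{characteristic leaves} of $\B$. Each has a \emph{peripheral homomorphism}
$$\iota_L:\pi_1(L)\to\pi_1(\hat S)\to\pi_1(\hat M)=\pi_1(M^\circ),$$
defined up to conjugation. The \emph{obstruction set} $\T\subseteq\pi_1(M^\circ)$ consists of all conjugates of the classes $\iota_L(\gamma)$, where $L$ is a characteristic leaf over any stratum and $\gamma$ is a twisted loop in $L$.
\end{definition}

In the tangent case, the only leaf over $S$ is $\nu^\circ S$ itself. In the Poisson case, $E_0$ is the symplectic orthogonal $\kk^\omega$, so the leaves are symplectically orthogonal to the fibres of $\nu^\circ S\to S$.

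\section{Integration step I: limits of loops}\label{limits}
Integrations are $s$-connected, and morphisms of integrations induce the identity on $\B$. The first convention does not affect existence questions, since the $s$-connected component of a Hausdorff groupoid is Hausdorff. We use two general results.
\begin{enumerate}
\item[(A)] An algebroid whose anchor is injective on a dense open set is integrable. Its $s$-simply connected integration consists of homotopy classes of algebroid paths \cite{Deb01,CF03}. We write $\Pi$ for this integration of $\B$. Its restriction to $M^\circ$ is the fundamental groupoid.
\item[(B)] The integrations of $\B$ correspond bijectively, via $\N\mapsto\Pi/\N$, to the wide normal subgroupoids $\N\subseteq\Pi$ that consist of isotropy arrows and are embedded submanifolds on which $s$ is a local diffeomorphism. The quotient is Hausdorff if and only if $\N$ is closed. See \cite{GL14} and \cite[Section 2]{dHL}.
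\end{enumerate}
The task is thus to understand the closure in $\Pi$ of a family of loops in $M^\circ$.

\subsection{Charts at the units}
Given $(p,a,b)\in\B|_U$, put $X=(y,w):=\lambda_p(a,b)$. By \eqref{frame},
$$\eps\longmapsto\big((\eps X)\cdot p,\ a,\ e^{-\eps w}b\big),\qquad 0\leq\eps\leq1,$$
is a $\B$-path, provided its base stays in $U$. Let $\Exp(p,a,b)\in\Pi$ be its class. This arrow has source $p$ and target $X\cdot p$. The map $\Exp$ is smooth, and is defined near $(o,0,b)$ for every $b\in Q$. It sends the zero section to the units, and its fibrewise derivative there is the identity. Hence it is a chart around $1_o$.

\begin{definition}[Trivial holonomy]
An arrow of $\Pi$ has \emph{trivial holonomy} if it lies on a local section $\sigma$ of $s$ with $t\circ\sigma=\id$. We write $\K$ for the set of these arrows.
\end{definition}
All isotropy arrows over $M^\circ$ belong to $\K$.

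\begin{lemma}\label{K}
\begin{enumerate}
\item $\K$ is a subgroupoid as in (B). The subgroupoids in (B) are exactly the wide normal subgroupoids of $\Pi$ that are open subsets of $\K$.
\item If $\Exp(o,0,b)\in\K$, then $b=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Sections with $t\circ\sigma=\id$ can be multiplied, inverted, and conjugated by local bisections. So $\K$ is a wide normal subgroupoid. Shrink the chart $\Exp$ around $1_o$ so that $\lambda_p(a,b)\notin\Lambda\setminus\{0\}$ on it. Its only isotropy arrows over $M^\circ$ are then units. By density, any section with $t\circ\sigma=\id$ and values in this chart has $(a,b)=0$. Thus $\K$ coincides with the unit section near $1_o$. Translating by a section $\sigma$ with $t\circ\sigma=\id$, we see that $\K$ coincides with the image of $\sigma$ near any point of that image. So $\K$ is as in (B). Any $\N$ as in (B) is a union of such images, and 1 follows.

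For 2, let $\sigma$ be such a section through $\Exp(o,0,b)$, and put $p':=\kappa(z(p)b)\cdot p$. For $p$ near $o$ we can write
$$\sigma(p)=\Exp(p',a',b')\,\Exp(p,0,b),$$
with $(a',b')\to0$ as $p\to o$. For $p\in M^\circ$, the vector $a'+\kappa(z(p')b'+z(p)b)$ lies in $\Lambda$. It is small, so it is zero. Applying $\mu$ gives $b=-\big(z(p')/z(p)\big)b'$, and the right side tends to zero.
\end{proof}
In particular $\Pi/\K$ is the final integration, that is, the holonomy groupoid of \cite{Deb01}.

\subsection{Charts at the isotropy over $D$}
Let $g\in\Pi$ be an isotropy arrow at a point $o$ of a stratum $S\subseteq D$. Consider compactly supported sections of $\B$; in the Poisson case, use only differentials of compactly supported functions. Their right-invariant vector fields are complete and span the tangent spaces of the connected manifold $s^{-1}(o)$. So a finite composition of their flows carries $1_o$ to $g$.

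Applying these flows to the whole unit section gives a path of bisections $\sigma_\eps$, starting at the units, with $\sigma_1(o)=g$. The diffeomorphisms $\phi_\eps:=t\circ\sigma_\eps$ are compositions of flows of sections of $\A$. They preserve the ideal and lift to an isotopy of $\hat M$. In the Poisson case they are Hamiltonian, so they also preserve $\omega$.

Write $\phi:=\phi_1$ as $\phi(p)=F(p)\cdot\tau p$. Then
$$\Psi(p,a,b):=\Exp(\phi(p),a,b)\,\sigma_1(p)$$
is a chart around $g=\Psi(o,0,0)$, with
\begin{equation}\label{chart}
s(\Psi(p,a,b))=p,\qquad t(\Psi(p,a,b))=\big(\lambda_{\phi(p)}(a,b)+F(p)\big)\cdot\tau p.
\end{equation}
As a smooth map, $\Psi$ is defined near $(o,0,b)$ for every $b$. The next lemma says that, in the directions normal to $S$, the nonconstant part of $F$ can be absorbed into $(a,b)$.

\begin{lemma}\label{absorb}
There are smooth germs $\alpha$ and $\beta$, with values in $E_0$ and $Q$, and a linear map $c:\R^m\to Q$, such that $\alpha(o)=0$ and
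$$F(p)-F(o)=\lambda_{\phi(p)}\big(\alpha(p),\beta(p)\big)+\kappa(c(x))\qquad\text{for }p=(x,z).$$
If $\tau=1$, then $c=0$.
\end{lemma}
\begin{proof}
Put $\alpha=(1-\kappa\mu)(F-F(o))$. In the tangent case we are done. In the Poisson case, fix $j$ and put $h:=\mu_j\circ F$. Let $z':=(\tau z)_j$, which differs from $z_j\circ\phi$ by an invertible factor. We must find $c_j$ such that $h-h(o)-c_j(x)$ is divisible by $z'$.

The map $\phi$ acts on $\A|_U=U\times E$ by $X\mapsto\tau X+X(F)$, where $X(F)$ is the derivative of $F$ along $X$. For $\zeta':=z'\partial_{z'}$ we have $\tau\zeta'=\zeta_j$, and $\zeta'(F)$ is divisible by $z'$. Since $\phi$ preserves the constant form $\omega$, every $X\in E$ satisfies
$$\omega(X,\zeta')=\omega\big(\tau X+X(F),\ \zeta_j+\zeta'(F)\big)\equiv\mu_j(\tau X)+X(h)\pmod{z'}.$$
Thus $X(h)\equiv c_j(X):=\omega(X,\zeta')-\mu_j(\tau X)$. If $\tau=1$, then $c_j=0$. In general, evaluation at $o$ shows that $c_j$ vanishes on $\kk$, so it is a linear function on $\R^m$.

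Put $h_1:=h-h(o)-c_j(x)$. Then $X(h_1)$ is divisible by $z'$ for all $X\in E\otimes_\R\CC$. The fields in $E$ span the tangent space of the connected set $\{z'=0\}$ on a dense subset, so $h_1$ vanishes on that set. Next, apply $\partial_{\bar z'}^n$ to the congruence $\bar z'\partial_{\bar z'}h_1\equiv0$. This gives $\partial_{\bar z'}^nh_1=0$ on $\{z'=0\}$ for all $n\geq1$. By Taylor's theorem, for each $n\geq2$ we can write $h_1=z'f_n+(\bar z')^nf_n'$ with $f_n,f_n'$ smooth. As $(\bar z')^n/z'$ is of class $C^{n-2}$, the quotient $h_1/z'$ is smooth.
\end{proof}

The groupoid $\Pi|_S$ acts on $\nu S$: one differentiates $t\circ\sigma$ for a local bisection $\sigma$ through the given arrow. The choice of $\sigma$ is irrelevant, because the anchor is tangent to $S$. In particular $\K$ acts trivially. For the arrow $g$ above,
$$gv=e^{F(o)}\tau v,\qquad v\in\nu_oS=\CC^k.$$
The infinitesimal action is the linearisation used in Definition \ref{T}. Hence the orbit of $v\in\nu_o^\circ S$ is the characteristic leaf $L$ through $v$, and $s^{-1}(o)\to L$ is a principal bundle for the stabiliser $\St(v)$. Its total space is simply connected, so we get a surjective homomorphism
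$$\St(v)\to\pi_1(L,v),\qquad g\mapsto[g]_v,$$
whose kernel is the identity component $\St(v)^0$. The class $[g]_v$ is represented by $\eps\mapsto\sigma_\eps(o)v$. Since $\phi_\eps$ transports the branches of $D$ along this loop, \emph{$[g]_v$ is twisted if and only if $\tau\neq1$.}

The Lie algebra of $\St(v)$ is $\ker\lambda_o=Q$, and it is abelian. Indeed, for constant $b,b'$, the bracket of $X=\kappa(zb)$ and $Y=\kappa(zb')$ is $\kappa(z(X_wb'-Y_wb))$, where the $\CC^k$-components $X_w,Y_w$ vanish at $o$. The exponential map of this Lie algebra is $b\mapsto\Exp(o,0,b)$. So Lemma \ref{K} gives
\begin{equation}\label{St}
\St(v)^0=\{\Exp(o,0,b):b\in Q\}\cong Q,\qquad \St(v)^0\cap\K=\{1_o\}.
\end{equation}

Finally, for $\hat p\in\hat M$ lying over a point near $o$ and for small $X\in E$, let $\gamma_{\hat p,X}$ be the path $\eps\mapsto\phi_\eps(\hat p)$ followed by $\eps\mapsto(\eps X)\cdot\phi(\hat p)$. It depends continuously on $(\hat p,X)$. For $p\in M^\circ$ and $X=\lambda_{\phi(p)}(a,b)$, it represents $\Psi(p,a,b)$. If $gv=v$, then $\gamma_{\hat v,0}$ represents $\iota_L[g]_v$. Sufficiently close loops in $\hat M$ are freely homotopic, so we have:
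\begin{enumerate}
\item[($*$)] If $gv=v$, $p_n\to\hat v$ in $\hat M$, $X_n\to0$, and the paths $\gamma_{p_n,X_n}$ are loops, then for large $n$ they are freely homotopic to $\iota_L[g]_v$.
\end{enumerate}

\subsection{The closure of the loops in $M^\circ$}
\begin{proposition}\label{limit}
Let $o$ lie in a stratum $S\subseteq D$.
\begin{enumerate}
\item Suppose that isotropy arrows $g_n$ over $M^\circ$ converge to an arrow $g$ at $o$. Then $g$ fixes some $v\in\nu_o^\circ S$, with characteristic leaf $L$, such that infinitely many $g_n$ are freely homotopic to $\iota_L[g]_v$. If $g$ has $\tau=1$, then $g\in\K$.
\item Let $v\in\nu_o^\circ S$ have characteristic leaf $L$, and let $\gamma\in\pi_1(L,v)$. Then some $g\in\St(v)$ with $[g]_v=\gamma$ is a limit of isotropy arrows over $M^\circ$ that are freely homotopic to $\iota_L(\gamma)$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. Since $M$ is Hausdorff, $g$ is an isotropy arrow. For large $n$, write $g_n=\Psi(p_n,a_n,b_n)$ with $(p_n,a_n,b_n)\to(o,0,0)$, and put $X_n:=\lambda_{\phi(p_n)}(a_n,b_n)$. Write $p_n=(x_n,e^{w_n})$ with $\operatorname{Im}w_n$ bounded. By \eqref{chart},
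$$X_n+F(p_n)+(\tau-1)w_n\in\Lambda.$$
These elements of $\Lambda$ have bounded imaginary parts, so they take finitely many values. Pass to a subsequence on which they are constant and $\operatorname{Im}w_n\to\vartheta$. After changing $F$ by a constant in $\Lambda$, we have
\begin{equation}\label{fixed}
X_n+F(p_n)+(\tau-1)w_n=0.
\end{equation}
Hence $(\tau-1)w_n\to-F(o)$. The map $\tau$ preserves the splitting $\CC^k=\R^k\oplus i\R^k$, and $(\tau-1)\R^k$ is closed. So there is a $\varrho\in\R^k$ with
$$(\tau-1)(\varrho+i\vartheta)=-F(o).$$
Then $g$ fixes $v:=e^{\varrho+i\vartheta}$, and $p_n\to\hat v$ in $\hat M$. The first claim follows from ($*$).

Now suppose $\tau=1$, so that $F(o)=0$. By Lemma \ref{absorb}, Equation \eqref{fixed} reads
$$\lambda_{\phi(p_n)}\big(a_n+\alpha(p_n),\ b_n+\beta(p_n)\big)=0.$$
As $\lambda_{\phi(p_n)}$ is injective, $\beta(o)=-\lim b_n=0$. Therefore the section $p\mapsto\Psi(p,-\alpha(p),-\beta(p))$ passes through $g$. By \eqref{chart} and Lemma \ref{absorb}, its target at $p$ is $p$. So $g\in\K$.

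2. Choose $g_0\in\St(v)$ with $[g_0]_v=\gamma$, and form $\Psi,F,\tau,\alpha,\beta$ for $g_0$. For large $n$, put
$$p_n:=(0,v/n),\qquad g_n:=\Psi\big(p_n,-\alpha(p_n),-\beta(p_n)\big).$$
Since $x=0$ at $p_n$, Lemma \ref{absorb} shows that the corresponding vector $X_n$ is $F(o)-F(p_n)$, which tends to zero. The target of $g_n$ is $F(o)\cdot\tau p_n=(0,g_0v/n)=p_n$. Also $p_n\to\hat v$. By ($*$), $g_n$ is freely homotopic to $\iota_L(\gamma)$ for large $n$. Finally, $g_n$ converges to $g:=\Exp(o,0,-\beta(o))\,g_0$, and by \eqref{St} this lies in the same component of $\St(v)$ as $g_0$.
\end{proof}

\begin{corollary}\label{Ko}
For $v\in\nu_o^\circ S$, the map $g\mapsto[g]_v$ is an isomorphism from $\K_o$ onto the group of untwisted classes in $\pi_1(L,v)$. If $\sigma$ is a section of $\K$ through $g$ with connected domain, then $\sigma(p)$ is freely homotopic to $\iota_L[g]_v$ for every $p\in M^\circ$ in that domain.
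\end{corollary}
\begin{proof}
Elements of $\K_o$ act trivially on $\nu_oS$, so they fix $v$ and have $\tau=1$. The map is injective by \eqref{St}. Given an untwisted $\gamma$, part 2 of Proposition \ref{limit} provides $g_n\to g$ with $[g]_v=\gamma$, and part 1 shows that $g\in\K$. This proves surjectivity. By injectivity, every element of $\K_o$ arises in this way.

The $g_n$ lie in $\K$, and the image of $\sigma$ is open in $\K$, so they eventually lie on $\sigma$. The free homotopy class of $\sigma(p)$ is constant off $D$, because $D$ does not disconnect the domain. The last claim follows.
\end{proof}

\section{Integration step II: the Hausdorff groupoids}\label{class}
Let $N\subseteq\pi_1(M^\circ)$ be a normal subgroup. Let $\N_N$ be the set of $g\in\K$ such that a section of $\K$ through $g$ with connected domain has, off $D$, its classes in $N$. Each such section determines a single conjugacy class, so $\N_N$ is open and closed in $\K$. Multiplying, inverting and conjugating sections shows that it is a wide normal subgroupoid of $\Pi$.

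\begin{definition}[The groupoid of a normal subgroup]
We write $\cG_N:=\Pi/\N_N$. By Lemma \ref{K}, this is an integration of $\B$.
\end{definition}

\begin{theorem}[Classification of Hausdorff integrations]\label{main}
Let $\B$ be the elliptic tangent bundle of a normal crossing elliptic divisor, or the cotangent algebroid of an elliptic Poisson structure on it. Let $\T$ be its obstruction set. Then $N\mapsto\cG_N$ is a bijection
$$\left\{\begin{array}{c}\text{normal subgroups }N\subseteq\pi_1(M\setminus D)\\ \text{with }N\cap\T=\emptyset\end{array}\right\}\longrightarrow
\left\{\begin{array}{c}\text{Hausdorff integrations of }\B\\ \text{up to isomorphism}\end{array}\right\}.$$
There is a morphism $\cG_N\to\cG_{N'}$ if and only if $N\subseteq N'$. Moreover:
\begin{enumerate}
\item $\B$ has a Hausdorff integration if and only if $1\notin\T$;
\item the holonomy groupoid is Hausdorff if and only if $\T=\emptyset$;
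\item the $s$-simply connected integration is Hausdorff if and only if $\iota_L$ is injective for every characteristic leaf $L$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose $N\cap\T=\emptyset$, and let $g$ lie in the closure of $\N_N$ in $\Pi$. The part of $\N_N$ over $M^\circ$ is dense in $\N_N$, so $g$ is a limit of loops $g_n$ in $M^\circ$ with classes in $N$. If $g$ lies over $M^\circ$, then $g\in\K$. Otherwise, part 1 of Proposition \ref{limit} gives a vector $v$ with $\iota_L[g]_v\in N$. Then $[g]_v$ is untwisted, so the same proposition gives $g\in\K$. As $\N_N$ is closed in $\K$, we get $g\in\N_N$. By (B), $\cG_N$ is Hausdorff.

Conversely, let $\Pi/\N$ be a Hausdorff integration. Over $M^\circ$, the normal subgroupoid $\N$ consists of the loops with class in a unique normal subgroup $N$. Both $\N$ and $\N_N$ are open and closed in $\K$, and they agree on the dense subset $\K|_{M^\circ}$. Hence $\N=\N_N$. Now let $\gamma\in\pi_1(L,v)$ satisfy $\iota_L(\gamma)\in N$. Since $\N$ is closed in $\Pi$, part 2 of Proposition \ref{limit} gives a $g\in\N\subseteq\K$ with $[g]_v=\gamma$. So $\gamma$ is untwisted. This proves $N\cap\T=\emptyset$, and with it the bijection.

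Morphisms of integrations correspond to inclusions of kernels, and $\N_N\subseteq\N_{N'}$ if and only if $N\subseteq N'$. Statement 1 is immediate. Statement 2 follows because $\N_N=\K$ for $N=\pi_1(M^\circ)$.

For 3, note that when $N\cap\T=\emptyset$, Corollary \ref{Ko} gives
\begin{equation}\label{kernel}
(\N_N)_o\cong\iota_L^{-1}(N).
\end{equation}
If $\Pi$ is Hausdorff, it corresponds to $N=\{1\}$, and \eqref{kernel} shows that each $\ker\iota_L$ is trivial. If each $\iota_L$ is injective, then $1\notin\T$, since twisted loops are not contractible in $L$. So $\cG_{\{1\}}$ is Hausdorff, and it equals $\Pi$ by \eqref{kernel}.
\end{proof}

The charts \eqref{chart} descend to $\cG_N$. Its global topology is as follows.

\begin{proposition}\label{fibres}
If $N\cap\T=\emptyset$, then:
\begin{enumerate}
\item over $M^\circ$, $\cG_N$ is the gauge groupoid of the normal covering defined by $N$, and has isotropy $\pi_1(M^\circ)/N$;
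\item if $o\in S\subseteq D$ and $L$ is a characteristic leaf meeting $\nu_o^\circ S$, then the source fibre of $\cG_N$ at $o$ is a principal $Q$-bundle over the covering of $L$ defined by $\iota_L^{-1}(N)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first statement holds by construction. By \eqref{St} and \eqref{kernel}, the preimage of $\iota_L^{-1}(N)$ in $\St(v)$ is the direct product of the normal subgroups $Q$ and $(\N_N)_o$. Dividing the source fibre of $\Pi$ by this product gives the stated covering. Dividing by the second factor alone gives the source fibre of $\cG_N$.
\end{proof}

\section{Integration case I: the elliptic tangent bundle}\label{tangent}
For $\B=\A_{|D|}$, the characteristic leaf over $S$ is homotopy equivalent to $\hat S$. Write $\iota_S:\pi_1(\hat S)\to\pi_1(M^\circ)$ for its peripheral homomorphism. When $D$ is smooth, $\hat S$ is the boundary of a tubular neighbourhood of the component $S$.

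\subsection{Existence of Hausdorff integrations}
Theorem \ref{main} now gives the following.

\begin{theorem}\label{exist}
The bundle $\A_{|D|}$ has a Hausdorff integration if and only if, for every stratum $S\subseteq D$, the kernel of $\iota_S:\pi_1(\hat S)\to\pi_1(M\setminus D)$ contains no twisted class. Its $s$-simply connected integration is Hausdorff if and only if every $\iota_S$ is injective.
\end{theorem}

The isotropy groups of a Hausdorff $\cG_N$ can be read off as well. By \eqref{kernel}, the stabiliser of $v\in\nu_o^\circ S$ in $\cG_N$ is the image $P_S$ of $\pi_1(\hat S)$ in $\pi_1(M^\circ)/N$. The exponential of $\kk=\CC^k$ acts transitively on $\nu_o^\circ S$, with stabiliser $\Lambda$. So the isotropy group at $o$ is
$$(\CC^k\rtimes P_S)/\Z^k.$$
Here $P_S$ acts through $W_k$, and the quotient identifies $2\pi i$ times the $j$-th basis vector with the $j$-th meridian.

\begin{remark}
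A loop that is contractible in $\hat M$ projects to a loop that is contractible, hence null-homologous, in $M$. So the conditions of \cite[Theorems 5.5 and 6.12]{Wen25} imply ours. The arguments given there for necessity first factor the monodromy through a peripheral subgroup, in agreement with Theorem \ref{exist}. They then pass to the image in $H_1(M)$ or $\pi_1(M)$. The following examples show that the monodromy need not descend that far.
\end{remark}

In the examples, a surface carries the elliptic ideal given near it by the squared distance. In an orientable manifold, a loop on a surface is twisted exactly when it reverses the orientation of the surface.

\begin{example}[A Klein bottle and a sphere]\label{link}
The complement of an unknotted $S^2\subseteq S^4$ is $S^1\times\R^3$. Let $K$ be the unit circle bundle of a non-orientable plane subbundle of $S^1\times\R^3\to S^1$. This is a Klein bottle. Put $D=K\sqcup S^2$. A loop on $K$ is twisted exactly when it has odd degree over $S^1$, that is, odd linking number with $S^2$. The kernel $N$ of the linking number modulo two is therefore disjoint from $\T$. So $\cG_N$ is Hausdorff, although $S^4$ is simply connected and $D$ is not coorientable.

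Now replace $S^2$ by two parallel copies. The two linking numbers give distinct subgroups of index two, both disjoint from $\T$. Together they generate $\pi_1(M^\circ)$, and $\T\neq\emptyset$. So this divisor has Hausdorff integrations but no final one, in contrast with the local situation of \cite[Propositions 5.6 and 6.11]{Wen25}.
\end{example}

\begin{corollary}\label{meridian}
Let $D$ be smooth. Suppose that the meridian $m$ of each non-coorientable component satisfies $m^2\neq1$ in $\pi_1(M\setminus D)$. Then $\A_{|D|}$ has a Hausdorff integration.
\end{corollary}
\begin{proof}
A twisted $\gamma\in\pi_1(\hat S)$ satisfies $\gamma m\gamma^{-1}=m^{-1}$. So $\iota_S(\gamma)=1$ would force $m^2=1$.
\end{proof}

\begin{example}[A connected divisor]\label{spun}
We spin a knot along a symmetry that reverses it, an idea going back to Price and Roseman \cite{PR75}. A rotation of $S^3$ by $\pi$ preserves the trefoil and reverses its orientation. The mapping torus of this symmetry is a Klein bottle $D\subseteq S^1\times S^3$.

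The trefoil group is $B_3=\langle a,b\mid aba=bab\rangle$, with $a,b$ meridians. Its only nontrivial outer automorphism is represented by inversion of $a$ and $b$ \cite{DG81}. The rotation acts by $-1$ on first homology, so it induces this outer automorphism. The complement of $D$ thus has fundamental group $B_3\rtimes\langle u\rangle$, with $uau^{-1}=a^{-1}$ and $ubu^{-1}=b^{-1}$. Define a homomorphism $\psi$ to $SL_2(\mathbb F_5)$ by
$$\psi(a)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\psi(b)=\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad
\psi(u)=\begin{pmatrix}2&0\\0&3\end{pmatrix}.$$
The first two matrices generate $SL_2(\mathbb F_5)$, so $\psi(uh)=1$ for some $h\in B_3$.

Perform surgery on an embedded circle that misses $D$ and represents $uh$. This circle generates $\pi_1(S^1\times S^3)$, so it is isotopic in $S^1\times S^3$ to $S^1\times\{\mathrm{pt}\}$, and the result is $S^4$. The surgery kills exactly the normal closure of $uh$, so $\psi$ descends to $\pi_1(S^4\setminus D)$. As $\psi(a)$ has order five, Corollary \ref{meridian} gives a Hausdorff integration.

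On the other hand, an unknotted Klein bottle has complement group $\Z/2$, generated by the meridian $m$. If $\gamma$ is twisted, then so is $\gamma m$, and one of the two lies in $\ker\iota_S$. So there is no Hausdorff integration. Any two maps from a surface to $S^4$ are homotopic. Hence no criterion that depends only on the homotopy class of $D\hookrightarrow M$ can decide Hausdorff integrability.
\end{example}

\begin{example}[Projective planes]\label{planes}
For a projective plane $D\subseteq S^4$, the group $\pi_1(\hat D)$ is the quaternion group of order eight, see \cite{HKMN26}. The untwisted classes form the subgroup of order four generated by the meridian. The meridian is nonzero in $H_1(S^4\setminus D)$, so it is not in $\ker\iota_D$. Hence a Hausdorff integration exists if and only if $|\ker\iota_D|\leq2$.

The kernel has order four for an unknotted projective plane, and for its connected sum with any knotted sphere. It has order two for the counterexample to the Kinoshita conjecture found by Hughes, Kim, Miller and Nahm; both statements are in \cite{HKMN26}. Thus their projective plane admits a Hausdorff integration, and no projective plane of Kinoshita type does.
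\end{example}

\subsection{All integrations}
The same computations classify the integrations that need not be Hausdorff, in analogy with \cite{GL14}. We now include the open stratum, for which $\hat S=\nu^\circ S=M^\circ$ and no loop is twisted.

For a stratum $S$, let $\bar S$ be the corresponding abstract closed face of $\hat M$. Its points are pairs $(\hat p,C)$, where $\hat p\in\hat M$ and $C$ is a local component of $\hat S$ at $\hat p$. It is a manifold with corners with interior $\hat S$, so $\pi_1(\bar S)=\pi_1(\hat S)$. The map $\bar S\to\hat M$ is a finite, possibly empty, covering over each $\hat S'$.

\begin{theorem}
The integrations of $\A_{|D|}$ correspond bijectively to the families of normal subgroups $N_S\subseteq\pi_1(\hat S)$, one for each stratum, such that:
\begin{enumerate}
\item each $N_S$ consists of untwisted classes;
\item if a loop in $\bar S$ maps to a loop in some $\hat S'$ with class in $N_{S'}$, then its own class lies in $N_S$.
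\end{enumerate}
\end{theorem}
\begin{proof}
The action groupoid $\Pi|_S\ltimes\nu^\circ S$ is $s$-simply connected and integrates $T\nu^\circ S$, so it is the fundamental groupoid of $\nu^\circ S$. Conjugation in $\Pi|_S$ therefore corresponds to change of base point. For $g\in\K_o$, the free homotopy class of $[g]_v$ is independent of $v$, since $\nu_o^\circ S$ is connected. By Corollary \ref{Ko}, the wide normal subgroupoids $\N\subseteq\Pi$ contained in $\K$ thus correspond to the families satisfying 1. By Lemma \ref{K}, it remains to show that $\N$ is open in $\K$ exactly when 2 holds.

Let $g\in\N_o$, with $o\in S'$, and let $v\in\nu_o^\circ S'$. As $Q=0$, the section of $\K$ through $g$ is $p\mapsto\Psi(p,-\alpha(p),0)$. For $p$ in a stratum $S$, the class of its value at $p$ is represented by the loop $\gamma_{\hat p,-\alpha(p)}$ in $\hat S$. The flows defining these loops lift to $\bar S$. So, as $\hat p\to\hat v$ within a local component $C$ of $\hat S$, the loops converge in $\bar S$ to the lift of $\gamma_{\hat v,0}$ based at $(\hat v,C)$.

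Hence the section stays in $\N$ near $o$ if and only if each of these lifts has class in the corresponding $N_S$. By homotopy lifting, every loop in condition 2 is homotopic to such a lift for some $g\in\N$. This proves the equivalence.
\end{proof}

\section{Integration case II: elliptic Poisson structures}\label{symp}
We now take $\B=T^*M$, and first check that the groupoids above are symplectic. For the maximal Hausdorff integration this is a general result of \cite{dHL}; for the holonomy groupoid, compare \cite{AZ17}.

\begin{theorem}[Global symplectic groupoids]\label{poisson}
Let $\pi$ be an elliptic Poisson structure with normal crossing divisor $D$. Every integration of $T^*M$ is a symplectic groupoid, for the unique smooth form that extends $t^*\omega-s^*\omega$ from the arrows over $M^\circ$. The $s$-connected Hausdorff symplectic groupoids of $(M,\pi)$ are exactly the $\cG_N$, where $N\subseteq\pi_1(M\setminus D)$ is a normal subgroup containing the class of no twisted loop in a characteristic leaf. Their source fibres are given by Proposition \ref{fibres}, with $Q=\CC^k$.
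\end{theorem}
\begin{proof}
The $s$-simply connected integration of a Poisson manifold carries a multiplicative symplectic form $\Omega$, which equals $t^*\omega-s^*\omega$ over an open symplectic leaf \cite{CFM21}. For any integration $\cG$, the projection $\Pi\to\cG$ is a surjective local diffeomorphism commuting with $s$ and $t$. The local pushforwards of $\Omega$ all equal $t^*\omega-s^*\omega$ on the dense set $\cG|_{M^\circ}$. They therefore agree on overlaps and define a symplectic form. Uniqueness and multiplicativity also follow by density. The rest is Theorem \ref{main}.
\end{proof}

Over a stratum $S$ of codimension two, the characteristic leaves are governed by the \emph{elliptic residue} $\omega(r\partial_r,\partial_\theta)|_S$. By Lemmas \ref{germ} and \ref{darboux}, it is constant in each chart and depends only on the local coorientation, changing sign when that is reversed.

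\subsection{Nonzero elliptic residue}
In this case the sign of the residue selects a coorientation, so $S$ has no twisted loops and contributes nothing to $\T$. We have $E=\kk\oplus\kk^\omega$. The characteristic leaves are thus the horizontal leaves of a flat connection on the principal $\CC^*$-bundle $\nu^\circ S$. Their fundamental group is the kernel of the holonomy $\pi_1(S)\to\CC^*$. The condition that $S$ imposes for $\Pi$ to be Hausdorff is that this kernel injects into $\pi_1(M^\circ)$ under horizontal lifting.

\subsection{Zero elliptic residue}
In this case $\kk\subseteq\kk^\omega$. The characteristic leaves are the restrictions $\nu^\circ S|_Y$, where $Y$ runs over the symplectic leaves of $\pi$ in $S$. These $Y$ have dimension $\dim M-4$. So $S$ contributes to $\T$ exactly the push-offs of the coorientation-reversing loops that lie in a single symplectic leaf. The condition that $S$ imposes for $\Pi$ to be Hausdorff is that every circle bundle $\hat S|_Y$ is $\pi_1$-injective in $\hat M$.

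\begin{corollary}
Suppose that one of the following holds:
\begin{enumerate}
\item $D$ has no twisted loops, as for a stable generalised complex structure with smooth divisor, which is cooriented \cite{CG18};
\item $D$ is smooth and the elliptic residue is nowhere zero;
\item $\dim M=4$.
\end{enumerate}
Then the $s$-connected Hausdorff symplectic groupoids of $(M,\pi)$ correspond bijectively to all normal subgroups of $\pi_1(M\setminus D)$. In particular, the holonomy groupoid is a Hausdorff symplectic groupoid.
\end{corollary}
\begin{proof}
We must show that $\T=\emptyset$. In the first two cases there are no twisted loops. In dimension four, a characteristic leaf either lies over a codimension two stratum with nonzero residue, or projects to a point of $M$. In neither case does it contain a twisted loop.
\end{proof}

In higher dimensions the obstruction does occur.

\begin{example}
Let $(M,D)$ be any elliptic pair, and pull the elliptic ideal back to the total space of $\A_{|D|}^*$. The differential of the tautological one-form is an elliptic symplectic form there. In the chart $U\times E^*$ it is the canonical constant form on $E\oplus E^*$. The subspace $E$ is Lagrangian and contains $\kk$, so $E\subseteq\kk^\omega$. Hence the copy of $\nu^\circ S$ along the zero section lies in a single characteristic leaf.

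Fibrewise scaling retracts the blow-up of $\A^*_{|D|}$, together with its faces, onto $\hat M$. So this Poisson manifold has the same fundamental group of the complement, and the same obstruction set, as $\A_{|D|}$. Its Hausdorff symplectic groupoids therefore correspond bijectively to the Hausdorff integrations of $\A_{|D|}$.

For the unknotted projective plane of Example \ref{planes}, we obtain an eight-dimensional elliptic Poisson manifold with no Hausdorff integration. For the knotted Klein bottle of Example \ref{spun}, we obtain a simply connected one that has a Hausdorff symplectic groupoid, although its holonomy groupoid is not Hausdorff.
\end{example}

\begin{thebibliography}{HKMN26}
\bibitem[AZ17]{AZ17} I. Androulidakis and M. Zambon, \emph{Almost regular Poisson manifolds and their holonomy groupoids}, Selecta Math. 23 (2017). arXiv:1606.09269.
\bibitem[Bis20]{Bis} F. Bischoff, \emph{Lie groupoids and logarithmic connections}, arXiv:2010.03685.
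\bibitem[CF03]{CF03} M. Crainic and R. L. Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. 157 (2003), 575--620.
\bibitem[CFM21]{CFM21} M. Crainic, R. L. Fernandes and I. M\u{a}rcu\c{t}, \emph{Lectures on Poisson Geometry}, Grad. Stud. Math. 217, AMS, 2021.
\bibitem[CG18]{CG18} G. R. Cavalcanti and M. Gualtieri, \emph{Stable generalized complex structures}, Proc. Lond. Math. Soc. 116 (2018).
\bibitem[CKW22]{CKW22} G. R. Cavalcanti, R. L. Klaasse and A. Witte, \emph{Self-crossing stable generalized complex structures}, J. Symplectic Geom. 20 (2022).
\bibitem[Deb01]{Deb01} C. Debord, \emph{Holonomy groupoids of singular foliations}, J. Differential Geom. 58 (2001).
\bibitem[DG81]{DG81} J. L. Dyer and E. K. Grossman, \emph{The automorphism groups of the braid groups}, Amer. J. Math. 103 (1981).
\bibitem[GL14]{GL14} M. Gualtieri and S. Li, \emph{Symplectic groupoids of log symplectic manifolds}, Int. Math. Res. Not. (2014). arXiv:1206.3674.
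\bibitem[GLP18]{GLP18} M. Gualtieri, S. Li and B. Pym, \emph{The Stokes groupoids}, J. Reine Angew. Math. 739 (2018).
\bibitem[HKMN26]{HKMN26} M. Hughes, S. Kim, M. Miller and G. Nahm, \emph{An irreducible real projective plane in the 4-sphere}, arXiv:2605.12921.
\bibitem[HL20]{dHL} M. del Hoyo and D. L\'opez Garcia, \emph{On Hausdorff integrations of Lie algebroids}, arXiv:2003.14364.
\bibitem[KL]{KL} C. Kirchhoff-Lukat, \emph{Lagrangian branes with boundary and symplectic methods for stable generalized complex manifolds}, preprint.
\bibitem[LR18]{LR} S. Li and D. Rupel, \emph{Symplectic groupoids for cluster manifolds}, arXiv:1807.03450.
\bibitem[PR75]{PR75} T. M. Price and D. Roseman, \emph{Embeddings of the projective plane in four space}, preprint, 1975.
\bibitem[Wen25]{Wen25} B. Wensink, \emph{Integration of the elliptic tangent bundle and elliptic Poisson structures}, arXiv:2501.17487.
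\bibitem[Wit21]{Wit} A. Witte, \emph{The cohomology of the elliptic tangent bundle}, arXiv:2104.04845.
\end{thebibliography}
\end{document}
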